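\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{specu}[thm]{Speculation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\Wh}{{\rm Wh}}
\newcommand{\WF}{{\rm WF}}
\newcommand{\mca}[1]{\mathcal{#1}}
\newcommand{\msc}[1]{\mathscr{#1}}
\newcommand{\wt}[1]{\overline{#1}}
\newcommand{\val}[1]{\left| #1 \right|}
\newcommand{\lest}{\leqslant}
\newcommand{\gest}{\geqslant}

\begin{document}

\title[Whittaker polynomials for covers of prime power degree]{Whittaker polynomials and wavefront sets for covers of prime power degree}
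\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a non-degenerate Brylinski--Deligne cover of a split $p$-adic group, whose degree $n$ is a prime power coprime to $p$ and to the order of the Weyl group. We show that the Whittaker dimension of every irreducible genuine representation is given by a polynomial in $n$ attached to a representation of the relative Weyl group. If $n$ is at least the Coxeter number, then the wavefront set, and in particular genericity, depends only on the cuspidal support. There is no restriction on the depth and no further restriction on $p$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a split almost simple simply-connected $p$-adic group, with Weyl group $W$ and coroot lattice $Y$. Let $\wt{G}$ be its $n$-fold cover. The Whittaker space $\Wh(\pi)$ of an irreducible genuine representation $\pi$ of $\wt{G}$ need not have dimension at most one, and to determine this dimension has been a basic problem since the work of Kazhdan--Patterson \cite{KP84}.

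For Iwahori-spherical $\pi$ the answer is governed by the permutation representation $\eta_n$ of $W$ on $Y/nY$. Gao--Gurevich--Karasiewicz \cite{GGK1} showed for tame oasitic covers that
\begin{equation} \label{E:GGK}
\dim \Wh(\pi)=\dim \Hom_W(\eta_n, \sigma),
\end{equation}
where $\sigma$ arises from the Hecke module of $\pi$ by letting $q\to 1$. The character of $\eta_n$ is $w \mapsto n^{d(w)}$, with $d(w)$ the dimension of the fixed space of $w$, see \cite{Som97}. Hence \eqref{E:GGK} is a polynomial in $n$. For the Steinberg and theta representations it equals
$$\val{W}^{-1}\prod_{i}(n+m_i) \quad \text{ and } \quad \val{W}^{-1}\prod_{i}(n-m_i)$$
respectively, where the $m_i$ are the exponents of $W$, see \cite{GGK2}. Gao--Qiu \cite{GQ} studied these Whittaker polynomials for the constituents $\pi_S$ of the exceptional principal series. There $\sigma=\sigma_S$ is the cell representation of a descent class, and they used two-sided cells to prove that several of the polynomials split over $\Q$.

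All of this takes place in one Bernstein block. We consider the following question:
\begin{enumerate}
\item[$\bullet$] (Q) Does a formula like \eqref{E:GGK} hold for every irreducible genuine representation, and when is such a representation generic?
\end{enumerate}

\subsection{Main result}
We allow $G$ to be any split connected reductive group over a finite extension $F$ of $\Q_p$, and $Y$ denotes its cocharacter lattice. Let $\wt{G}$ be an $n$-fold Brylinski--Deligne cover, and let $B_Q$ be the associated $W$-invariant bilinear form on $Y$. Throughout the paper we assume:
\begin{enumerate}
\item[(H)] $n>1$ is a power of a prime $\ell$ not dividing $p\val{W}$, the field $F$ contains $\mu_n$, and $B_Q$ is non-degenerate on $Y/\ell Y$.
\end{enumerate}
For the covers in \cite{GQ}, the condition on $B_Q$ follows from $\ell \nmid \val{W}$.

Let $P$ be a standard parabolic subgroup with Levi subgroup $M$, and let $d$ be the dimension of the center of $M$. The relative Weyl group $W(M)=N_G(M)/M$ acts on the rank $d$ lattice $\Lambda=M/M^1$, where $M^1$ is generated by the compact subgroups of $M$. We now write $\eta_n$ for its permutation representation on $\Lambda/n\Lambda$. Let $\rho$ be an irreducible genuine supercuspidal representation of $\wt{M}$. For a subquotient $\pi$ of the induced representation $i_P\rho$, let $m(\pi)$ be the length of its Jacquet module $r_P\pi$. Every irreducible genuine representation of $\wt{G}$ is such a subquotient.

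\begin{thm}[Corollary \ref{C:cusp} and Theorem \ref{T:Wh}] \label{T:A}
The dimension of $\Wh(\rho)$ is $0$ or $n^d$. In the first case no subquotient of $i_P\rho$ is generic. In the second case, attached to every irreducible subquotient $\pi$ is a representation $\sigma_\pi$ of $W(M)$, of dimension $m(\pi)$, such that
$$\dim \Wh(\pi)=\dim \Hom_{W(M)}(\eta_n,\sigma_\pi)=\frac{1}{\val{W(M)}}\sum_{w\in W(M)} {\rm Tr}(w|\sigma_\pi)\cdot n^{d(w)}.$$
The sum of the $\sigma_\pi$ over a Jordan--H\"older series of $i_P\rho$ is the regular representation.
\end{thm}

In particular, for semisimple $G$, genuine supercuspidal representations have unique Whittaker models when they have one. No irreducible representation has larger Whittaker dimension than a principal series.

Let $\chi_M(X)$ be the characteristic polynomial of the restriction of the root hyperplane arrangement to the center of $M$. By Orlik--Solomon \cite{OS83}, one has $\chi_M(X)=\prod_{i=1}^d(X-b_i)$ with integers $b_i$. Let $h$ be the largest Coxeter number of a simple factor of $G$.

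\begin{thm}[Theorem \ref{T:WF}] \label{T:B}
Let $\pi$ be an irreducible subquotient of $i_P\rho$. For every irreducible smooth representation $\kappa$ of an open pro-$p$ subgroup $K\subset G$,
$$\dim \Hom_K(\kappa,\pi) \gest \frac{\chi_M(n)}{n^d}\cdot \frac{m(\pi)}{\val{W(M)}}\cdot \dim \Hom_K(\kappa, i_P\rho).$$
If $n\gest h$, then $\pi$ and $i_P\rho$ have the same wavefront set, and $\pi$ is generic if and only if $\rho$ is generic.
\end{thm}

The theta representation shows that the condition $n\gest h$ cannot be weakened. In \S \ref{SS:desc} we also show that the polynomials of \cite{GQ}, formed for $W(M)$, compute Whittaker dimensions in blocks of arbitrary depth.

Beyond the Iwahori block, Whittaker dimensions were known for depth zero supercuspidal representations by Gao--Weissman \cite{GW19}, and for Kazhdan--Patterson covers of ${\rm GL}_r$ by Zou \cite{Zou23}. Genericity for covers of high degree was recently studied by Karasiewicz \cite{Kar}, using types and finite reductive groups. Wavefront sets of Iwahori-spherical representations were studied for large $p$ in \cite{KOW, GWa}.

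Our method uses no types. Modulo $\ell$ the group $\mu_n$ acts trivially, so a genuine representation reduces to a representation of the \emph{linear} group $G$, and its Whittaker dimension becomes a decomposition number. What survives of the cover is a grading on Jacquet modules. This grading forces the intertwining operators to be regular modulo $\ell$, and it produces the factor $\eta_n$. The case $q\equiv 1 \bmod \ell$ of the modular theory was studied for ${\rm GL}_r$ by Vign\'eras, see \cite{Vig96}. We borrow from Brauer's theory of characters of defect zero in \S \ref{S:cusp}, and from Dat's $\ell$-adic Langlands classification \cite{Dat05} in \S \ref{SS:nonint}.

We do not treat degrees with several prime factors, and we do not describe $\sigma_\pi$ in terms of $L$-parameters; see \S \ref{SS:spec}.

\section{Reduction of supercuspidal representations} \label{S:cusp}

\subsection{Notation}
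Let $q$ be the residual cardinality of $F$ and $\varpi$ a uniformizer. By (H) we have $q\equiv 1 \bmod n$. Fix a split maximal torus $T$ and a Borel subgroup containing it, with simple roots $\Delta$. For $H\subseteq G$ we write $\wt{H}$ for its preimage in $\wt{G}$. Unipotent subgroups and pro-$p$ subgroups lift uniquely to $\wt{G}$, and we identify them with their lifts. The functors $i_P$ and $r_P$ are normalized. For the geometric lemma and the other basic facts on covers, see \cite{BJ13}.

Let $U^-$ be the unipotent radical of the opposite Borel subgroup and $\psi$ a generic character of $U^-$. We let $\Wh(V)$ be the space of $(U^-,\psi)$-coinvariants of $V$, and we use $U^-\cap M$ for representations of $M$. For standard $P$ one has Rodier's functorial isomorphism
\begin{equation} \label{E:Rod}
\Wh(i_PV)\simeq \Wh(V).
\end{equation}
Its proof uses only the Bruhat decomposition, and applies to covers and to all the coefficient rings below.

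Let $A$ be the maximal split central torus of $M$ and $W_M$ the Weyl group of $M$. The cocharacter lattice of $A$ is $Y_A=Y^{W_M}$. The lattice $\Lambda$ is the torsion-free quotient of the $W_M$-coinvariants of $Y$. We write $\bar{m}\in\Lambda$ for the image of $m \in M$.

\begin{lm} \label{L:lat}
\begin{enumerate}
\item[(i)] The map $Y_A/nY_A\to\Lambda/n\Lambda$ is an isomorphism, and $B_Q$ induces a perfect pairing between these two groups.
\item[(ii)] The stabilizer in $W$ of any element of $Y/nY$ or $Y/\ell Y$ is a parabolic subgroup.
\item[(iii)] The character of $\eta_n$ is $w\mapsto n^{d(w)}$, where $d(w)=\dim(\Lambda\otimes\Q)^w$. At least $\chi_M(n)$ points of $\Lambda/n\Lambda$ have trivial stabilizer in $W(M)$, and $\chi_M(n)>0$ if $n\gest h$.
\end{enumerate}
\end{lm}
\begin{proof}
Averaging over $W_M$ decomposes $Y\otimes\Z_{(\ell)}$ into the orthogonal sum of $Y_A\otimes \Z_{(\ell)}$ and the span of the coroots of $M$. This gives (i).

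Averaging also gives $(Y/nY)^H=Y^H/nY^H$ for every subgroup $H\subseteq W$, and the same with $\ell$ in place of $n$. Hence a stabilizer $H$ is the pointwise stabilizer of $Y^H$. This gives (ii) and the character of $\eta_n$.

M\"obius inversion over the intersection lattice now shows that exactly $\chi_M(n)$ points of $Y_A/nY_A$ have stabilizer $W_M$. These points have trivial stabilizer in $W(M)$. The sum of the fundamental coweights for the simple roots outside $M$ lies in $Y_A\otimes\Z_{(\ell)}$. It pairs with each positive root outside $M$ to an integer in $[1,h-1]$. If $n\gest h$, it is therefore such a point.
\end{proof}

\subsection{Weights}
Let $\mu_{\ell^\infty}\subset F^\times$ be the group of roots of unity of $\ell$-power order, and put $D=Y_A\otimes\mu_{\ell^\infty}\subset A$. For $y\in Y_A$, a unit $u$ and $m\in M$, the commutator in $\wt{M}$ is given by the tame Hilbert symbol:
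\begin{equation} \label{E:comm}
[y(u),m]=(u,\varpi)_n^{B_Q(y,\bar{m})}.
\end{equation}
Indeed, both sides are multiplicative in $m$ and trivial on root subgroups, and for $m\in T$ this is the commutator formula of \cite{BD}. Likewise the lifts of $n$-th powers in $A$ are central in $\wt{M}$.

Thus $\wt{D}$ is a finite abelian normal subgroup of $\wt{M}$. We call its genuine characters \emph{weights}. If $u$ generates $\mu_{\ell^\infty}$, then $(u,\varpi)_n$ has order $n$. By \eqref{E:comm} and Lemma \ref{L:lat} (i), the group $\wt{M}$ permutes the weights through a \emph{free} action of $\Lambda/n\Lambda$.

Let $M^\flat\subset M$ be the preimage of $n\Lambda$, and put $A^\flat=A\cap M^\flat$. Then $M=M^\flat A$ and $A/A^\flat=\Lambda/n\Lambda$. By \eqref{E:comm}, the group $\wt{A^\flat}$ is central in $\wt{M^\flat}$. Choosing a weight of $\rho$, we get a decomposition into weight spaces
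$$\rho=\bigoplus_{x\in\Lambda/n\Lambda}\rho_x, \qquad m\cdot \rho_x=\rho_{x+\bar{m}}.$$
Here $\rho_0$ is an irreducible representation of $\wt{M^\flat}$, and $\rho$ is induced from it.

\subsection{Lattices} \label{SS:lat}
Fix an isomorphism $\C\simeq\wt{\Q}_\ell$. The finitely many representations under consideration are defined over a finite extension $\mbox{\bf E}$ of the maximal unramified extension of $\Q_\ell$, which we take to contain $\mu_n$ and $q^{1/2}$. Let $R$ be its valuation ring, $t$ a uniformizer and $k=\wt{\mathbb{F}}_\ell$ the residue field. Haar measures are normalized so that open pro-$p$ subgroups have volume in $p^\Z$. The functors $i_P$, $r_P$ and $\Wh$ are exact over $R$ and commute with extension of scalars.

A \emph{lattice} in $\pi$ is a stable $R$-submodule $\pi^\circ$ which spans $\pi$ and whose invariants under every open pro-$p$ subgroup are finitely generated. The reduction $\bar{\pi}=\pi^\circ/t\pi^\circ$ is a representation of the linear group, because $\mu_n\equiv 1 \bmod t$. When it has finite length, its class $[\bar{\pi}]$ in the Grothendieck group is independent of $\pi^\circ$, by the Brauer--Nesbitt principle. Multiplicities of irreducible representations of open pro-$p$ subgroups are the same in $\pi$ and in $\bar{\pi}$.

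We call $\rho$ \emph{integral} if $\wt{A^\flat}$ acts on $\rho_0$ by a character valued in $R^\times$. Every $\rho$ has an integral unramified twist. \emph{We assume that $\rho$ is integral until \S \ref{SS:nonint}.} Matrix coefficients embed $\rho_0$ in the space of functions with compact support modulo $\wt{A^\flat}$. The $R$-valued functions then form a lattice $L_0\subset\rho_0$. It induces a lattice $L=\bigoplus_x L_x$ in $\rho$.

\begin{thm} \label{T:irr}
The representation $L_0/tL_0$ of $M^\flat$ is irreducible.
\end{thm}
\begin{proof}
Let $D'\subset T$ be the tensor product of the coroot lattice of $M$ with $\mu_{\ell^\infty}$.

\emph{Step 1: if $K\subset M$ is an open pro-$p$ subgroup normalized by $D'$, then $\val{D'}$ divides $\dim\rho_0^K$.}
Let $\zeta\in D'$ be non-trivial, and let $\zeta_1$ be a power of $\zeta$ of order $\ell$. By Lemma \ref{L:lat} (ii), applied to $M$, the roots of $M$ which are trivial on $\zeta_1$ lie in a proper Levi subsystem. So there is a proper parabolic subgroup of $M$ containing $T$ on whose unipotent radical $U_1$ the element $\zeta_1$ has no non-trivial fixed point.

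Put $K_1=K\cap U_1$. By cuspidality there is a compact open subgroup $K_2$ of $U_1$, containing $K_1$ and normalized by $\zeta$, such that $\sum_{u\in K_2/K_1}u$ annihilates $\rho_0^K$. With $e_K$ the projection onto $K$-invariants, we get
$${\rm id}=-\sum_{u\in K_2/K_1,\ u\ne 1}e_K\,u\,e_K \quad \text{ on } L_0^K.$$
A coset fixed by $\zeta_1$ contains an element fixed by $\zeta_1$, since $\ell\ne p$. Hence $\langle\zeta\rangle$ permutes the non-trivial cosets freely. So the identity of $L_0^K$ is the sum of the $\langle\zeta\rangle$-conjugates of an $R$-linear endomorphism.

Multiply a lift of $\zeta$ by a root of unity so that its order on $L_0^K$ divides that of $\zeta$. By Higman's criterion $L_0^K$ is then free over $R[\langle\zeta\rangle]$, and so $\zeta$ has trace zero. As this holds for all $\zeta\neq 1$, each genuine character of the abelian group $\wt{D'}$ occurs in $\rho_0^K$ with multiplicity $\dim\rho_0^K/\val{D'}$.

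\emph{Step 2: the formal degree $\deg\rho_0$, for the group $M^\flat/A^\flat=M/A$, lies in $\Z_{(\ell)}$.}
For a facet $\phi$ of the reduced building of $M$, let $M^\flat_\phi$ be its stabilizer. Let $U_\phi$ be the pro-$p$ subgroup of Schneider--Stuhler \cite{SS97}, of a fixed large level. Their chain complex, built from the spaces $\rho_0^{U_\phi}$, is a finite projective resolution of $\rho_0$ among representations with the given character of $\wt{A^\flat}$.

Let us check that this holds for the cover. By \cite[Theorem 2.4]{MS10}, exactness follows from the relations $U_xU_z=U_zU_x$ and $U_z\subseteq U_xU_y$, for adjacent vertices $x,z$ with $z$ in the hull of $x$ and $y$. Each instance of these relations is an identity in the pro-$p$ group $U_xU_z$, so it is preserved by the unique lifts.

The supercuspidal representation $\rho_0$ is itself projective. Taking Hattori--Stallings ranks for the trace $f\mapsto f(1)$ gives
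$$\deg\rho_0=\sum_{\phi}(-1)^{\dim\phi}\cdot\frac{\dim\rho_0^{U_\phi}}{{\rm vol}(M^\flat_\phi/A^\flat)}.$$
The sum is over representatives of the orbits of facets, which we take in the apartment of $T$.

The index of the parahoric subgroup of $M/A$ in $M_\phi^\flat/A^\flat$ divides the index of connection of $M$, so it is prime to $\ell$. The reductive quotient has order $\prod_i(q^{d_i}-1)$ up to a power of $q$, and $\prod_i d_i$ divides $\val{W}$. As $q\equiv1\bmod\ell$, the $\ell$-part of each volume is therefore $\val{D'}$. Step 1 now gives the claim.

\emph{Step 3.} Let $v\in L_0$ and let $v^*$ lie in the dual lattice. The function
$$g\mapsto\deg\rho_0\cdot\langle v^*,g^{-1}v\rangle$$
is $R$-valued by Step 2. By Schur orthogonality it acts on $\rho_0$ as $v'\mapsto\langle v^*,v'\rangle v$. Hence every vector of $L_0-tL_0$ generates $L_0$.
\end{proof}

Extend the character by which $A^\flat$ acts on $L_0/tL_0$ to a character $\omega$ of $A$. This extends $L_0/tL_0$ to an irreducible cuspidal representation $\tau$ of $M=M^\flat A$. Put $\mca{R}=k[\Lambda/n\Lambda]$, a local algebra. Then
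\begin{equation} \label{E:Lbar}
L/tL\simeq\tau\otimes\mca{R},
\end{equation}
where $M$ acts on both factors.

\begin{cor} \label{C:cusp}
One has $\dim\Wh(\rho)=n^d\cdot\dim\Wh(\tau)\in\{0,n^d\}$. Moreover, $\dim\Wh(\pi)=\dim\Wh(\bar{\pi})$ for every subquotient $\pi$ of $i_P\rho$.
\end{cor}
\begin{proof}
An irreducible $k$-representation of a quasi-split linear group has Whittaker dimension at most one, see \cite{MT}. The Whittaker functions of $\rho_0$ are compactly supported modulo $\wt{A^\flat}(U^-\cap M)$, and $L_0$ is cyclic. So every Whittaker functional is bounded on $L_0$.

It follows that the image of $L_0$ in any finite-dimensional quotient of $\Wh(\rho_0)$ is a free $R$-module of full rank. Its reduction is a quotient of $\Wh(\tau)$. Hence $\Wh(L_0)$ is free of rank $\dim\Wh(\rho_0)=\dim\Wh(\tau)$. The group $A$ permutes the $n^d$ spaces $\Wh(\rho_x)$ transitively, which gives the first assertion.

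For $\pi=V_1/V_2$ with $V_1\subseteq i_P\rho$, we use the lattice
\begin{equation} \label{E:pio}
\pi^\circ=\text{the image of } V_1\cap i_PL \text{ in } \pi.
\end{equation}
By \eqref{E:Rod}, $\Wh(\pi^\circ)$ is a torsion-free subquotient of the finitely generated module $\Wh(L)$. This gives the second assertion.
\end{proof}

\section{Intertwining operators modulo $\ell$}

\subsection{The unramified family}
Write $[\lambda]$ for the element of a group ring given by $\lambda\in\Lambda$. Consider the $R[n\Lambda]$-module
$$\mca{L}=\bigoplus_{\lambda\in\Lambda}L_\lambda\otimes[\lambda]\subset L\otimes R[\Lambda],$$
on which $m\in\wt{M}$ acts by $m\otimes[\bar{m}]$. Here $L_\lambda$ depends only on $\lambda$ modulo $n\Lambda$. Specializing $\mca{L}$ at characters of $n\Lambda$ gives the unramified twists of $\rho$, and specializing at the trivial character gives $L$. The reduction of $\mca{L}$ is
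$$\tau[\Lambda]:=\tau\otimes k[\Lambda].$$
The weight spaces of $\mca{L}$ reduce to the spaces $\tau\otimes[\lambda]k[n\Lambda]$.

We choose representatives $\dot{w}$ of the elements $w\in W(M)$ in the hyperspecial maximal compact subgroup, and write $wV$ for the conjugate of a representation $V$ by $\dot{w}$.

Let $P',P''$ be parabolic subgroups with Levi subgroup $M$. By the geometric lemma and cuspidality, $\mca{X}=r_{P''}i_{P'}\mca{L}$ has a filtration with quotients $w\mca{L}$, for $w\in W(M)$.

Take $y\in Y_A$ with trivial stabilizer in $W(M)$. A lift of $y(\varpi)^n$ is central in $\wt{M}$. It acts on $w\mca{L}$ by a scalar $z_w\in R^\times\cdot[nw^{-1}y]$. Put $f=\prod_{w\ne w'}(z_w-z_{w'})$, which is non-zero modulo $t$. After inverting $f$ the filtration splits canonically, and we get $\wt{M}$-equivariant projections
$$p_w:\mca{X}\longrightarrow w\mca{L}[1/f].$$

\begin{lm} \label{L:gr}
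The module $\mca{X}$ is the direct sum of its weight spaces. The same holds for $r_P\pi^\circ$, for every subquotient $\pi$ of $i_P\rho$ with lattice \eqref{E:pio}.
\end{lm}
\begin{proof}
The idempotents $e_\gamma\in R[1/t][\wt{D}]$ attached to the weights $\gamma$ preserve $\mca{X}[1/t]$. They preserve each $w\mca{L}$, and hence $\mca{X}[1/f]$. Multiplication by $f$ is injective on $\mca{X}/t\mca{X}$, so $\mca{X}[1/t]\cap\mca{X}[1/f]=\mca{X}$. This proves the first assertion.

By specialization the $e_\gamma$ preserve $r_Pi_PL$. They therefore preserve $r_P(V_1\cap i_PL)=r_PV_1\cap r_Pi_PL$ and its image $r_P\pi^\circ$.
\end{proof}

Thus $\mca{X}/t\mca{X}$ and $r_P\bar{\pi}$ are graded by the weights, although they are representations of the linear group $M$. The group $M$ permutes the graded pieces through the free action of $\Lambda/n\Lambda$.

\subsection{Absence of poles}

\begin{prop} \label{P:split}
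The reductions of the maps $p_w$ take values in $w(\tau[\Lambda])$. They give an isomorphism
$$r_{P''}i_{P'}(\tau[\Lambda])\simeq\bigoplus_{w\in W(M)}w(\tau[\Lambda]).$$
\end{prop}
\begin{proof}
It suffices to prove the first assertion. The reduction of $p_w$ is $k[\Lambda]$-linear, $M$-equivariant and graded. Since $\tau$ is irreducible, its image is $w\tau\otimes\mathfrak{I}$ for a $k[\Lambda]$-submodule $\mathfrak{I}\subset k[\Lambda][1/f]$, and $\mathfrak{I}$ is graded by $\Lambda/n\Lambda$.

A homogeneous element of $\mathfrak{I}$ is a monomial times an element of $k[n\Lambda][1/f]$. As $n$ is a power of the characteristic, the second factor is an $n$-th power in the fraction field of $k[\Lambda]$. So the order of a homogeneous element along any prime divisor $H\subset{\rm Spec}\,k[\Lambda]$ is divisible by $n$. It remains to show that this order is at least $-1$.

An element $a\in A$ acts on the quotient $w(\tau[\Lambda])$ by $c_w(a)=\omega(w^{-1}a)[w^{-1}\bar{a}]$. Choose $a_{w'}\in A$ for each $w'\ne w$. The operator $\prod_{w'\neq w}(a_{w'}-c_{w'}(a_{w'}))$ maps $\mca{X}/t\mca{X}$ into the step of the filtration whose top quotient is $w(\tau[\Lambda])$. On that step $p_w$ is the quotient map. Hence
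$$\prod_{w'\ne w}\big(c_w(a_{w'})-c_{w'}(a_{w'})\big)\cdot\mathfrak{I}\subseteq k[\Lambda].$$

Suppose that $c_w(a)-c_{w'}(a)$ vanishes on $H$ for all $a\in A$. The characters of the torus ${\rm Spec}\,k[\Lambda]$ which are constant on $H$ form a lattice of rank at most one, and this lattice contains $(w'^{-1}-w^{-1})Y_A$. So $w'^{-1}w$ is a reflection of $\Lambda\otimes\R$ whose root line is determined by $H$. This happens for at most one $w'$.

For that $w'$ we can choose $a$ with $w'^{-1}\bar{a}-w^{-1}\bar{a}\notin\ell\Lambda$, since a reflection acts non-trivially modulo the odd prime $\ell$. The binomial $c_w(a)-c_{w'}(a)$ is then square-free. For every other $w'$ we choose $a_{w'}$ so that the factor does not vanish on $H$. The product then has order at most one along $H$, as required.
\end{proof}

\subsection{Invertibility}
By Frobenius reciprocity $p_1$ defines the standard intertwining operator
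$$J_{P''|P'}:i_{P'}\mca{L}\longrightarrow i_{P''}\mca{L}[1/f].$$
We recall three facts about it. For the first two, see \cite[\S IV]{Wal03}, and \cite{Li12, FS} for covers.
\begin{enumerate}
\item[(J1)] Let $P',P''$ be adjacent along the relative root $\alpha$. Then $J_{P''|P'}$ is induced from a Levi subgroup $M_\alpha$ in which $M$ is maximal, and $J_{P'|P''}J_{P''|P'}$ is a scalar $j_\alpha$. This scalar is a rational function of $X=[\lambda_\alpha]$, where $\lambda_\alpha$ generates $n\Lambda\cap\Q\alpha^\vee$.
\item[(J2)] In general $J_{P'''|P''}J_{P''|P'}$ is $J_{P'''|P'}$ times a product of functions $j_\alpha$. The product is empty along a minimal gallery.
\item[(J3)] The function $j_\alpha$ is finite and non-zero at $X=0$ and $X=\infty$. This is immediate from Silberger's formula for the $\mu$-function, which is proved for covers by Flikkema--Solleveld \cite{FS}. In a suitable coordinate $x$, the function $j_\alpha$ is a constant times at most two factors of the form $(1-ax)(1-ax^{-1})/(1\mp x)(1\mp x^{-1})$.
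\end{enumerate}
We also use Dat's theorem on generic irreducibility \cite[Theorem 5.1]{Dat05}, see also \cite{DHKM}. It says that for a linear reductive group over $F$ and an irreducible $k$-representation $\tau$ of a Levi subgroup, the representation $i_{P'}(\tau[\Lambda])$ is irreducible over the fraction field of $k[\Lambda]$.

\begin{prop} \label{P:inv}
Each $j_\alpha$ reduces to a non-zero constant, and the reduction of $J_{P''|P'}$ is an isomorphism $i_{P'}(\tau[\Lambda])\to i_{P''}(\tau[\Lambda])$. Moreover, the operator in {\rm (J1)} is regular and invertible wherever $X$ is not an $\ell$-adic unit.
\end{prop}
\begin{proof}
By (J1) and (J2) we may assume $G=M_\alpha$. Then $f$ is, up to a unit, a power of $1-cX^s$ with $c\in R^\times$ and $s\neq 0$. The operators are regular wherever $X$ is not a unit, and $j_\alpha\in R[X^{\pm1}][1/f]$.

By (J3) we can write $j_\alpha=g_1/g_2$ with polynomials of the same degree, where $g_2$ is monic and its roots are units. Gauss's lemma gives $g_1\in R[X]$. By Proposition \ref{P:split} the reduction $\bar{g}_1/\bar{g}_2$ is a Laurent polynomial. It is regular at $0$ and at $\infty$, hence is a constant.

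This constant is non-zero. Indeed, the two reduced operators are non-zero, and they become isomorphisms over the fraction field by Dat's theorem. So the reduced operators are invertible. Finally $\bar{g}_1$ is a non-zero multiple of $\bar{g}_2$, so the roots of $g_1$ are units too.
\end{proof}

\section{Decomposition numbers}

\subsection{The induced representation of the linear group}
By \eqref{E:Lbar}, the reduction of $i_PL$ is
$$\Pi:=i_P(\tau\otimes\mca{R}).$$
It has finite length, see \cite[II.5]{Vig96}. Specializing Propositions \ref{P:split} and \ref{P:inv} gives
\begin{equation} \label{E:Jac}
r_P\Pi\simeq\bigoplus_{w\in W(M)}w(\tau\otimes\mca{R}),\qquad r_{P''}i_{P'}\tau\simeq\bigoplus_{w\in W(M)}w\tau,\qquad i_{P'}\tau\simeq i_{P''}\tau.
\end{equation}

Let $W_\tau\subseteq W(M)$ be the stabilizer of the isomorphism class of $\tau$. For $w\in W_\tau$ choose an isomorphism $w\tau\simeq\tau$. Together with the action of $w$ on $\Lambda$, it identifies $w(\tau[\Lambda])$ with $\tau[\Lambda]$. Compose $J_{\dot{w}^{-1}P\dot{w}|P}$ with left translation by $\dot{w}$ and with this identification. We obtain an automorphism $S_w$ of $i_P(\tau[\Lambda])$ such that
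$$S_w\circ[\lambda]=[w\lambda]\circ S_w,\qquad S_wS_{w'}\in k^\times\cdot S_{ww'}.$$
The second relation follows from (J2) and Proposition \ref{P:inv}, because $\dot{w}\dot{w}'$ differs from the representative of $ww'$ by an element of $M^1$.

The $S_w$ span a twisted group algebra $\mca{B}$ of $W_\tau$. It is semisimple since $\ell\nmid\val{W}$. The crossed product $\mca{R}\rtimes\mca{B}$ acts on $\Pi$.

Under Frobenius reciprocity $S_w$ corresponds to a surjection $r_Pi_P(\tau[\Lambda])\to\tau[\Lambda]$. By the first relation above, this surjection vanishes on all summands except the one indexed by $w$. Specializing, we get $\End_G(i_P\tau)=\mca{B}$.

Let $\msc{C}$ be the category of $k$-representations $V$ of $G$ of finite length with two properties: all composition factors of $V$ occur in $i_P\tau$, and $r_PV$ is a subquotient of a finite direct sum of conjugates of $\tau\otimes\mca{R}$. It contains all subquotients of $\Pi$. For $V\in\msc{C}$ define the $\mca{R}\rtimes\mca{B}$-module
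$$\mca{F}(V)=\Hom_G(V,\Pi)=\Hom_M(r_PV,\tau\otimes\mca{R}).$$

The functor $\mca{F}$ is exact. To see this, note that the largest subrepresentation of $r_PV$ with all composition factors isomorphic to $\tau$ is a direct summand. The central subgroup $A$ surjects onto $\Lambda/n\Lambda$. So this summand has the form $\tau\otimes\mca{N}_V$, where $\mca{N}_V$ is an $\mca{R}$-module and $\omega^{-1}(a)a$ acts on it by $[\bar{a}]$. Then
\begin{equation} \label{E:FV}
\mca{F}(V)=\Hom_{\mca{R}}(\mca{N}_V,\mca{R}),
\end{equation}
and the algebra $\mca{R}$ is self-injective.

\begin{prop} \label{P:lin}
One has $i_P\tau\simeq\bigoplus_E\Pi_E^{\oplus\dim E}$, where $E$ runs over the simple $\mca{B}$-modules and $\Pi_E$ is irreducible with $\mca{F}(\Pi_E)\simeq E$. The length of $r_P\Pi_E$ is $[W(M):W_\tau]\cdot\dim E$. For $V\in\msc{C}$, the multiplicity of $\Pi_E$ in $V$ equals that of $E$ in $\mca{F}(V)$.
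\end{prop}
\begin{proof}
By \eqref{E:Jac}, $r_Pi_P\tau$ is semisimple. So every map $i_P\tau\to\Pi$ lands in the subrepresentation of $\Pi$ given by the socle of $\mca{R}$, which is a copy of $i_P\tau$. Thus $\mca{F}(i_P\tau)=\mca{B}$.

For a primitive idempotent $e\in\mca{B}$ with $\mca{B}e\simeq E$, put $\Pi_E=e\cdot i_P\tau$. Then $\mca{F}(\Pi_E)\simeq E$. By exactness $\Pi_E$ has exactly one composition factor which is not killed by $\mca{F}$.

No irreducible subrepresentation of $i_P\tau$ is killed by $\mca{F}$. Let $V$ be an irreducible quotient of $i_P\tau$, and let $P^-$ be the opposite parabolic subgroup. By second adjointness \cite{DHKM}, $\tau$ embeds in $r_{P^-}V$. This Jacquet module is semisimple by \eqref{E:Jac}, so $V$ embeds in $i_{P^-}\tau\simeq i_P\tau$. Hence $V$ is not killed by $\mca{F}$ either.

It follows that $\Pi_E$ is irreducible. Otherwise a maximal proper subrepresentation would contain an irreducible one, and we would get two composition factors not killed by $\mca{F}$.

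Finally, $i_P(w\tau)\simeq i_{\dot{w}^{-1}P\dot{w}}\tau\simeq i_P\tau$. So each conjugate $w\tau$ occurs $\dim E$ times in $r_P\Pi_E$. The last assertion follows from exactness.
\end{proof}

\subsection{Reduction of genuine representations}
In this subsection $\eta_n$ denotes $\mca{R}$ with its action of $W_\tau$. The tensor product of $\eta_n$ with a $\mca{B}$-module is again a $\mca{B}$-module.

\begin{thm} \label{T:dec}
Let $\pi$ be a subquotient of $i_P\rho$. There is a $\mca{B}$-module $N_\pi$, unique up to isomorphism, such that
\begin{equation} \label{E:dec}
[\bar{\pi}]=\sum_E\dim\Hom_{\mca{B}}(E,\eta_n\otimes N_\pi)\cdot[\Pi_E].
\end{equation}
It is additive in $\pi$, it has dimension $m(\pi)/[W(M):W_\tau]$, and $N_{i_P\rho}\simeq\mca{B}$.
\end{thm}
\begin{proof}
With the lattice \eqref{E:pio}, $\bar{\pi}$ is a subquotient of $\Pi$. We claim that $\mca{F}(\bar{\pi})$ is free over $\mca{R}$.

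By Lemma \ref{L:gr}, $r_P\bar{\pi}$ is graded by the weights, and $A/A^\flat=\Lambda/n\Lambda$ permutes the weights freely. Choose one weight in each orbit, and let $e$ be the projection onto the sum of the corresponding graded pieces. Then $e$ commutes with $A^\flat$, and
$$\sum_{a\in A/A^\flat}aea^{-1}={\rm id}.$$
Composing $e$ with the inclusion of, and the projection onto, the direct summand $\tau\otimes\mca{N}_{\bar{\pi}}$, we get the same identity on this summand. By Higman's criterion it is projective over $\mca{R}$. As $\mca{R}$ is local, $\mca{N}_{\bar{\pi}}$ is free, and the claim follows from \eqref{E:FV}.

The submodule ${\rm rad}(\mca{R})\cdot\mca{F}(\bar{\pi})$ is $\mca{B}$-stable. Let $N_\pi$ be a $\mca{B}$-stable complement. By freeness, multiplication
$$\mca{R}\otimes N_\pi\longrightarrow\mca{F}(\bar{\pi})$$
is an isomorphism of $\mca{B}$-modules. Proposition \ref{P:lin} now gives \eqref{E:dec}.

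The Brauer character $n^{d(w)}$ of $\eta_n$ vanishes nowhere, so $[\bar{\pi}]$ determines $N_\pi$. This gives uniqueness and additivity. The composition factors of $r_P\pi$ are conjugates of $\rho$, and each reduces to a representation of length $n^d$. Comparing lengths of Jacquet modules in \eqref{E:dec} gives $\dim N_\pi$. Lastly $[\Pi]=n^d[i_P\tau]$ and $\eta_n\otimes\mca{B}\simeq\mca{B}^{\oplus n^d}$, so $N_{i_P\rho}\simeq\mca{B}$.
\end{proof}

\begin{cor} \label{C:ineq}
Every irreducible representation has multiplicity in $\bar{\pi}$ at least
$$\frac{\chi_M(n)}{n^d}\cdot\frac{m(\pi)}{\val{W(M)}}$$
times its multiplicity in $\Pi$.
\end{cor}
\begin{proof}
By Lemma \ref{L:lat} (iii), $\eta_n$ contains at least $\chi_M(n)/\val{W_\tau}$ copies of the regular representation of $W_\tau$. The tensor product of the regular representation with $N_\pi$ is the sum of $\dim N_\pi$ copies of $\mca{B}$. So $[\bar{\pi}]$ is at least $\chi_M(n)m(\pi)/\val{W(M)}$ times $[i_P\tau]=n^{-d}[\Pi]$.
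\end{proof}

\subsection{Non-integral cuspidal support} \label{SS:nonint}
Now let $\rho$ be arbitrary. Fix a compatible system of rational powers of $\ell$. Write $\rho=\rho'\otimes\chi$, where $\rho'$ is integral and $\chi=\ell^\nu$ for some $\nu\in\Hom(\Lambda,\Q)$. Let $M_1\supseteq M$ be the Levi subgroup whose coroots are those annihilated by $\nu$. Then $\chi$ extends to an unramified character of $M_1$. Let $P_1,P_1^-$ be opposite parabolic subgroups with Levi subgroup $M_1$. Let $I_1$ be the representation of $\wt{M}_1$ parabolically induced from $\rho$.

\begin{lm} \label{L:nonint}
For every irreducible subquotient $V$ of $I_1$, the representation $i_{P_1}V$ is irreducible.
\end{lm}
\begin{proof}
If $w\in W$ and $w\nu\ne\nu$, then the orthogonal projection of $w\nu$ to $\Hom(M_1,\Q)$ differs from $\nu$, by comparing lengths. The stabilizer of $\nu$ in $W$ is the Weyl group of $M_1$. Let $V$ be any subquotient of $I_1$. By the geometric lemma, $V$ is exactly the direct summand of $r_{P_1}i_{P_1}V$ on which the center of $\wt{M}_1$ acts with $\ell$-adic valuation $\nu$. The same holds for $r_{P_1^-}i_{P_1}V$ and $r_{P_1}i_{P_1^-}V$.

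Projection to this summand defines maps in both directions between $i_{P_1}V$ and $i_{P_1^-}V$, functorial in $V$. For $V=I_1$ these are standard intertwining operators. They are products of the operators in (J1) for roots $\alpha$ outside $M_1$. For such roots $\chi(\lambda_\alpha)$ is not a unit, so the maps are isomorphisms by Proposition \ref{P:inv}. By functoriality and comparison of lengths, they are isomorphisms for every subquotient $V$.

Let $V$ be irreducible. Exactly one composition factor of $i_{P_1}V$ has $V$ as a composition factor of its Jacquet module along $P_1$. Every irreducible subrepresentation of $i_{P_1}V$ has this property, by Frobenius reciprocity. So does every irreducible quotient of $i_{P_1^-}V\simeq i_{P_1}V$, by Casselman's duality. Hence $i_{P_1}V$ is irreducible.
\end{proof}

Thus every irreducible subquotient $\pi$ of $i_P\rho$ has the form $i_{P_1}V$ for a unique $V$. We put
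$$\pi'=i_{P_1}(V\otimes\chi^{-1}).$$
The composition factors of $\pi'$ occur in $i_P\rho'$. The representations $\pi$ and $\pi'$ are isomorphic on compact subgroups. They have the same Whittaker dimension by \eqref{E:Rod}, and $m(\pi)=m(\pi')$ by the geometric lemma. The sum of the $[\pi']$ over a Jordan--H\"older series of $i_P\rho$ is $[i_P\rho']$. We define $\tau$ and $\mca{B}$ from $\rho'$, and set $N_\pi:=N_{\pi'}$ using additivity. For integral $\rho$ we have $\pi'=\pi$.

\section{Whittaker polynomials and wavefront sets}

\subsection{The Whittaker polynomial}
If $\rho$ is not generic, then no subquotient of $i_P\rho$ is generic, by \eqref{E:Rod} and exactness. Suppose that $\rho$ is generic. By Corollary \ref{C:cusp} and \eqref{E:Rod}, the space $\Wh(i_P\tau)$ is a line, on which $\mca{B}$ acts by a character. We rescale the $S_w$ so that they act trivially on this line. Then $\mca{B}=k[W_\tau]$.

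Since $\ell\nmid\val{W}$, the $k$-representations of $W(M)$ lift uniquely to characteristic zero. We define $\sigma_\pi$ to be the lift of $\Ind_{W_\tau}^{W(M)}N_\pi$, and we call
$$\mca{P}_\pi(X)=\frac{1}{\val{W(M)}}\sum_{w\in W(M)}{\rm Tr}(w|\sigma_\pi)\cdot X^{d(w)}$$
the Whittaker polynomial of $\pi$.

\begin{thm} \label{T:Wh}
Let $\rho$ be generic and let $\pi$ be an irreducible subquotient of $i_P\rho$. Then $\dim\sigma_\pi=m(\pi)$ and
$$\dim\Wh(\pi)=\dim\Hom_{W(M)}(\eta_n,\sigma_\pi)=\mca{P}_\pi(n).$$
The sum of the $\sigma_\pi$ over a Jordan--H\"older series of $i_P\rho$ is the regular representation of $W(M)$.
\end{thm}
\begin{proof}
We have $\Wh(\Pi_E)=e\cdot\Wh(i_P\tau)$ for a primitive idempotent $e$ with $\mca{B}e\simeq E$. This space is a line if $E$ is trivial, and is zero otherwise. By Corollary \ref{C:cusp} and \eqref{E:dec}, applied to the composition factors of $\pi'$, we get
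$$\dim\Wh(\pi)=\dim(\eta_n\otimes N_\pi)^{W_\tau}.$$
Now use the self-duality of $\eta_n$, Frobenius reciprocity and Lemma \ref{L:lat} (iii). The other assertions follow from Theorem \ref{T:dec}.
\end{proof}

\subsection{Wavefront sets}
Let $V$ be a genuine representation of finite length. Its character has an expansion near the identity, with coefficients $c_{\mca{O}}(V)$ indexed by the nilpotent $G$-orbits $\mca{O}$, see \cite{Li12}. The wavefront set $\WF(V)$ is the set of maximal orbits with $c_{\mca{O}}(V)\ne0$.

We use the following result of M{\oe}glin--Waldspurger \cite[\S I]{MW87}, which Patel \cite{Pat15} extended to covers and all $p$. For each $\mca{O}$ there are characters $\kappa_j$ of open pro-$p$ subgroups $K_j$, for $j\gg0$, with this property: if $c_{\mca{O}'}(V)=0$ for all $\mca{O}'>\mca{O}$, then for large $j$ and suitably normalized measures
\begin{equation} \label{E:MW}
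c_{\mca{O}}(V)=\dim\Hom_{K_j}(\kappa_j,V).
\end{equation}

\begin{thm} \label{T:WF}
Let $\pi$ be an irreducible subquotient of $i_P\rho$, and put
$$c=\frac{\chi_M(n)}{n^d}\cdot\frac{m(\pi)}{\val{W(M)}}.$$
For every irreducible smooth representation $\kappa$ of an open pro-$p$ subgroup $K$,
$$c\cdot\dim\Hom_K(\kappa,i_P\rho)\lest\dim\Hom_K(\kappa,\pi)\lest\dim\Hom_K(\kappa,i_P\rho).$$
Also $\dim\Wh(\pi)\gest c\cdot\dim\Wh(\rho)$. If $n\gest h$, then $\WF(\pi)=\WF(i_P\rho)$, and $\pi$ is generic if and only if $\rho$ is.
\end{thm}
\begin{proof}
We may replace $\pi$ and $i_P\rho$ by $\pi'$ and $i_P\rho'$ in the inequalities. The multiplicity of $\kappa$ and the Whittaker dimension are additive, non-negative and unchanged by reduction. So the lower bounds follow from Corollary \ref{C:ineq}. The upper bound is clear.

We have $m(\pi)>0$, since every $\Pi_E$ has a non-zero Jacquet module. If $n\gest h$, then $c>0$ by Lemma \ref{L:lat} (iii), and the assertion on genericity follows.

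Let $\mca{O}$ be maximal among the orbits for which $c_{\mca{O}}(\pi)$ or $c_{\mca{O}}(i_P\rho)$ is non-zero. Then \eqref{E:MW} applies to both representations, and the inequalities show that both coefficients are non-zero. Hence the two expansions have the same maximal orbits.
\end{proof}

For generic $\rho$ the Whittaker bound reads
$$\dim\Wh(\pi)\gest\frac{m(\pi)}{\val{W(M)}}\cdot\prod_{i=1}^d(n-b_i).$$
Let $G$ be almost simple and simply-connected. For the theta representation we have $M=T$, $m(\pi)=1$ and $b_i=m_i$, and equality holds by \cite{GGK2}. If $n<h$, then $n$ is one of the exponents $m_i$, because it is coprime to $h$. The theta representation is then not generic, although its cuspidal support is. So the condition $n\gest h$ is sharp.

\subsection{Descent classes} \label{SS:desc}
Assume that $W(M)$ permutes transitively the parabolic subgroups with Levi subgroup $M$. Then $W(M)$ is a finite Coxeter group, with simple reflections indexed by $I=\Delta-\Delta_M$. For $Z\subseteq I$, let $P_Z\supseteq P$ be the corresponding standard parabolic subgroup and $M_Z$ its Levi subgroup. The relative Weyl group of $M$ in $M_Z$ is the parabolic subgroup $W_Z\subseteq W(M)$.

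For $S\subseteq I$ put
$$\sigma_S=\sum_{Z\subseteq S}(-1)^{\val{S-Z}}\,\Ind_{W_{I-Z}}^{W(M)}\mathbf{1},\qquad \pi_S=\sum_{Z\subseteq S}(-1)^{\val{S-Z}}\,[i_{P_{I-Z}}r_{P_{I-Z}}\pi].$$
Here $\sigma_S$ is the cell representation of the descent class of $S$, see \cite[\S 2]{GQ}. One has $\pi_\emptyset=[\pi]$, and $\pi_I$ is the Aubert dual of $\pi$ up to sign. If $M=T$ and $\pi$ is the Steinberg representation, the $\pi_S$ are the representations considered in \cite{GQ}.

\begin{prop} \label{P:desc}
Let $\rho$ be generic, and let $\pi$ be an irreducible subquotient of $i_P\rho$ with $m(\pi)=1$. Then $\sigma_\pi$ is a character of $W(M)$, and for every $S\subseteq I$
$$\dim\Wh(\pi_S)=\dim\Hom_{W(M)}(\eta_n,\sigma_\pi\otimes\sigma_S).$$
\end{prop}
\begin{proof}
We may take $\rho=r_P\pi$. If $M_1\ne G$ in \S \ref{SS:nonint}, then $m(\pi)\gest2$ by the geometric lemma and transitivity. So after twisting by an unramified character of $G$, we may assume that $\rho$ is integral. Theorem \ref{T:dec} gives $W_\tau=W(M)$ and $\mca{F}(\bar{\pi})\simeq\eta_n\otimes N_\pi$, with $\dim N_\pi=1$.

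Fix $Z$, and apply the previous sections to $M_Z$, which satisfies (H). By the geometric lemma and transitivity, $r_{P_Z}\pi$ has all its composition factors supported on $M$. So it is irreducible and embeds in the representation of $\wt{M}_Z$ induced from $\rho$. Similarly its reduction $r_{P_Z}\bar{\pi}$ lies in the category $\msc{C}$ for $M_Z$.

Let $\mca{F}_Z$ be the functor $\mca{F}$ for $M_Z$. Frobenius reciprocity gives
$$\mca{F}_Z(r_{P_Z}\bar{\pi})=\mca{F}(\bar{\pi}).$$
For $w\in W_Z$, the operator $S_w$ is induced from the corresponding operator for $M_Z$, and the two normalizations agree by \eqref{E:Rod}. So this identification is $W_Z$-equivariant. By \eqref{E:Rod}, Corollary \ref{C:cusp} and Proposition \ref{P:lin},
$$\dim\Wh(i_{P_Z}r_{P_Z}\pi)=\dim(\eta_n\otimes N_\pi)^{W_Z}=\dim\Hom_{W(M)}\big(\eta_n,\sigma_\pi\otimes\Ind_{W_Z}^{W(M)}\mathbf{1}\big).$$
Taking the alternating sum completes the proof.
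\end{proof}

Suppose in addition that $G$ is semisimple and that all reflections of $W(M)$ are conjugate. Then $\sigma_\pi$ is the trivial or the sign character. Tensoring with the sign character takes $\sigma_S$ to $\sigma_{I-S}$. So $\dim\Wh(\pi_S)$ is the value at $n$ of the polynomial which \cite{GQ} attaches to $W(M)$ and either $S$ or $I-S$. The splitting results proved there apply to it. In particular, $\pi$ and its Aubert dual have Whittaker dimensions
$$\val{W(M)}^{-1}\prod_{i=1}^d(n+e_i)\quad\text{ and }\quad\val{W(M)}^{-1}\prod_{i=1}^d(n-e_i)$$
in some order, where the $e_i$ are the exponents of $W(M)$.

\subsection{A speculation} \label{SS:spec}
If $n$ has several prime factors, reduction modulo one of them gives a representation of a smaller cover rather than of $G$. Dat's theorem, on which Proposition \ref{P:inv} rests, is stated for linear groups only. We nevertheless expect the following.

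\begin{specu}
Theorems \ref{T:A} and \ref{T:B} hold for every $n$ coprime to $p\val{W}$ such that $B_Q$ is non-degenerate on $Y/nY$.
\end{specu}

\begin{thebibliography}{DHKM24}

\bibitem[BJ13]{BJ13} D. Ban and C. Jantzen, \emph{The Langlands quotient theorem for finite central extensions of $p$-adic groups}, Glas. Mat. Ser. III \textbf{48} (2013).

\bibitem[BD01]{BD} J.-L. Brylinski and P. Deligne, \emph{Central extensions of reductive groups by $\mathbf{K}_2$}, Publ. Math. IH\'ES \textbf{94} (2001).

\bibitem[Dat05]{Dat05} J.-F. Dat, \emph{$\nu$-tempered representations of $p$-adic groups, I: $\ell$-adic case}, Duke Math. J. \textbf{126} (2005).

\bibitem[DHKM24]{DHKM} J.-F. Dat, D. Helm, R. Kurinczuk and G. Moss, \emph{Finiteness for Hecke algebras of $p$-adic groups}, J. Amer. Math. Soc. \textbf{37} (2024).

\bibitem[FS25]{FS} J. Flikkema and M. Solleveld, \emph{Intertwining operators for representations of covering groups of reductive $p$-adic groups}, arXiv preprint (2025).

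\bibitem[GGKa]{GGK1} F. Gao, N. Gurevich and E. Karasiewicz, \emph{Genuine pro-$p$ Iwahori--Hecke algebras, Gelfand--Graev representations, and some applications}, J. Eur. Math. Soc.

\bibitem[GGKb]{GGK2} F. Gao, N. Gurevich and E. Karasiewicz, \emph{Genuine Gelfand--Graev functor and the quantum affine Schur--Weyl duality}, Int. Math. Res. Not.

\bibitem[GQ23]{GQ} F. Gao and Y. Qiu, \emph{Two-sided cells of Weyl groups and certain splitting Whittaker polynomials}, arXiv preprint (2023).

\bibitem[GWa26]{GWa} F. Gao and R. Wang, \emph{Geometric wavefront sets of genuine Iwahori-spherical representations}, arXiv:2601.15670.

\bibitem[GWe19]{GW19} F. Gao and M. Weissman, \emph{Whittaker models for depth zero representations of covering groups}, Int. Math. Res. Not. (2019).

\bibitem[Kar26]{Kar} E. Karasiewicz, \emph{High degree covers and genericity}, arXiv:2611.13988.

\bibitem[KOW24]{KOW} E. Karasiewicz, E. Okada and R. Wang, \emph{The stable wave front set of theta representations}, arXiv:2411.02073.

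\bibitem[KP84]{KP84} D. Kazhdan and S. Patterson, \emph{Metaplectic forms}, Publ. Math. IH\'ES \textbf{59} (1984).

\bibitem[Li12]{Li12} W.-W. Li, \emph{La formule des traces pour les rev\^etements de groupes r\'eductifs connexes. II. Analyse harmonique locale}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{45} (2012).

\bibitem[MT22]{MT} N. Matringe and J. Trias, \emph{Whittaker functionals and contragredient in characteristic not $p$}, arXiv preprint (2022).

\bibitem[MS10]{MS10} R. Meyer and M. Solleveld, \emph{Resolutions for representations of reductive $p$-adic groups via their buildings}, J. Reine Angew. Math. \textbf{647} (2010).

\bibitem[MW87]{MW87} C. M{\oe}glin and J.-L. Waldspurger, \emph{Mod\`eles de Whittaker d\'eg\'en\'er\'es pour des groupes $p$-adiques}, Math. Z. \textbf{196} (1987).

\bibitem[OS83]{OS83} P. Orlik and L. Solomon, \emph{Coxeter arrangements}, Proc. Sympos. Pure Math. \textbf{40}, Part 2 (1983).

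\bibitem[Pat15]{Pat15} S. P. Patel, \emph{A theorem of M{\oe}glin and Waldspurger for covering groups}, Pacific J. Math. \textbf{273} (2015).

\bibitem[SS97]{SS97} P. Schneider and U. Stuhler, \emph{Representation theory and sheaves on the Bruhat--Tits building}, Publ. Math. IH\'ES \textbf{85} (1997).

\bibitem[Som97]{Som97} E. Sommers, \emph{A family of affine Weyl group representations}, Transform. Groups \textbf{2} (1997).

\bibitem[Vig96]{Vig96} M.-F. Vign\'eras, \emph{Repr\'esentations $l$-modulaires d'un groupe r\'eductif $p$-adique avec $l\neq p$}, Progr. Math. \textbf{137}, Birkh\"auser, 1996.

\bibitem[Wal03]{Wal03} J.-L. Waldspurger, \emph{La formule de Plancherel pour les groupes $p$-adiques (d'apr\`es Harish-Chandra)}, J. Inst. Math. Jussieu \textbf{2} (2003).

\bibitem[Zou23]{Zou23} J. Zou, \emph{Local metaplectic correspondence and applications}, Math. Z. (2023).

\end{thebibliography}

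\end{document}
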